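\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\la}{\check\lambda}
\newcommand{\La}{\check\Lambda}
\newcommand{\al}{\check\alpha}
\newcommand{\te}{\check\theta}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\Fu}{\mathfrak{u}}
\let\leq\leqslant
\let\geq\geqslant

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}

\begin{document}

\title[The Harder-Narasimhan stratification via Borel reductions]{The Harder-Narasimhan stratification of $\Bun_G$ via Borel reductions}
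\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schieder's theorem on the Harder-Narasimhan stratification of the stack of $G$-bundles on a curve, for any reductive group in any characteristic. Uniqueness of the canonical reduction comes from an inequality between the degrees of two Borel reductions, and existence from the nearest-point projection onto the dominant cone. The strata and their closures are obtained from the valuative criterion and a factorization of a $2\times2$ matrix, without compactifying $\Bun_P$. The vanishing theorem which identifies the strata with stacks of $P$-bundles in characteristic $0$ is deduced from uniqueness. The same argument proves Behrend's conjecture in every good characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $G$ be a reductive group and $X$ a smooth projective curve, both over an algebraically closed field $k$. A $G$-bundle on $X$ has exactly one parabolic reduction whose Levi bundle is semistable and whose degree is dominant and regular. Sorting bundles by the degree of this \emph{canonical reduction} stratifies the moduli stack $\Bun_G$. A theorem of S.~Schieder \cite[Thm.~2.3.3]{Sch} describes the strata as stacks and computes their closures. The purpose of this article is to give a simpler proof of that theorem, which appears below as Theorem~\ref{main}.

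For vector bundles the stratification goes back to G.~Harder and M.~S.~Narasimhan \cite{HN}. For general $G$ the canonical reduction is due to A.~Ramanathan in characteristic $0$. In arbitrary characteristic it is due to K.~Behrend \cite{Be1}, \cite{Be2}, who developed the theory of complementary polyhedra for this purpose and also constructed the strata. I.~Biswas and Y.~Holla \cite{BH} gave a bundle-theoretic treatment. S.~Gurjar and N.~Nitsure \cite{GN} gave another existence proof and constructed the strata in all dimensions, taking uniqueness on curves from Behrend. The stratification is also an instance of the general theory of instability on stacks of D.~Halpern-Leistner \cite{HL}; see also J.~Heinloth \cite{He2}.

The proof in \cite{Sch} has three substantial ingredients: a Tannakian analysis of the Bruhat strata of $P_1\backslash G/P_2$, the theory of Drinfeld's compactifications, and the theorem of Ramanan and Ramanathan on semistability of associated bundles. We replace each of them by a direct argument of less than a page, and we use neither complementary polyhedra nor the general theory of \cite{HL}. No result about semistability is assumed, not even openness or boundedness. The background that we do assume is listed in Section~\ref{facts}.

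\subsection{Main results}

\subsubsection{The canonical reduction}

Two parabolic reductions are compared in \cite[Sec.~4]{Sch} by refining them to smaller parabolics with conjugate Levi subgroups, matching the Levi bundles generically, and comparing associated vector bundles. We observe that one can refine both reductions all the way to the Borel, and that the refinements need not be natural. It is then enough to choose two rational sections which differ by an element of the Weyl group, and to compare line bundles. The comparison theorem becomes the single chain of inequalities~\eqref{chain}. Its first link is the Borel case of the key inequality of \cite[Sec.~4.4]{Sch}, and is closely related to the convexity of Behrend's polyhedra. The use of a shortest coset representative in its second link is also taken from \cite{Sch}.

For existence we project the degrees of all Borel reductions onto the dominant cone and pick a longest projection. Maximizing a length is the method of G.~Kempf \cite{Ke}. The projection is the Langlands retraction \cite{Dr}, which was applied to $\Bun_G$ by V.~Drinfeld and D.~Gaitsgory \cite{DG}.

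\subsubsection{The strata and their closures}

The construction of the strata in \cite{Sch} relies on results of A.~Braverman and D.~Gaitsgory \cite{BG} about $\overline{\Bun}_P$: algebraicity, properness, the description of the boundary, and the density of $\Bun_P$. These have first to be extended to groups whose derived group is not simply connected. We use two lemmas instead, valid for every $G$. The first says that the degree of a reduction can only go up under specialization; arguments of this kind are standard, see \cite{Be1} and \cite{GN}. The second lowers the degree by a simple coroot in an explicit family over $\BA^1$. It rests on the $\SL_2$ computation familiar from the closure relations of semi-infinite orbits \cite{MV}.

\subsubsection{Behrend's conjecture}

A stratum is isomorphic to the corresponding stack of $P$-bundles as soon as $H^0(X,(\Fg/\Fp)_{F_P})$ vanishes for canonical reductions $F_P$. This vanishing is known as Behrend's conjecture. A nonzero section would exponentiate to an automorphism of the associated graded bundle which moves its canonical reduction, contradicting uniqueness. In characteristic $0$ this is a concrete form of Halpern-Leistner's argument that weak $\Theta$-strata are $\Theta$-strata \cite[Sec.~2.1]{HL}.

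Replacing the exponential by a Springer isomorphism proves the conjecture in all good characteristics, a statement we have not found in the literature. For $E_8$, for example, it gives the bound $p>5$ in place of the bound $p>31$ of \cite[Thm.~1]{He1}. Springer's theorem is used for this extension only.

\subsection{Structure of the article}

Section~\ref{sec-main} fixes notation and states the theorem. Section~\ref{sec-prep} contains the background and three elementary lemmas. The comparison theorem is proved in Section~\ref{sec-comp} and the vanishing theorem in Section~\ref{sec-van}. In Section~\ref{sec-strata} we construct the canonical reduction and the strata, and finish the proof.

\section{The main theorem}\label{sec-main}

\subsection{The setting}

\subsubsection{The group}

The field $k$ is algebraically closed, $X$ is a smooth connected projective curve of genus $g$ over $k$, and $G$ is a connected reductive group over $k$. We fix a maximal torus and a Borel subgroup $T\subset B$. Write $W$ for the Weyl group, $\alpha_i$ and $\al_i$ ($i\in\CI$) for the simple roots and coroots, and $2\rho$ and $2\check\rho$ for the sums of the positive roots and coroots. Let $\La_G$ be the coweight lattice and $\La_G^\BQ=\La_G\otimes\BQ$.

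For $x,y\in\La_G^\BQ$, the notation $x\leq y$ means that $y-x$ is a nonnegative combination of the $\al_i$. By duality of cones, this holds if and only if $\langle x,\chi\rangle\leq\langle y,\chi\rangle$ for all dominant weights $\chi$.

The characteristic of $k$ is \emph{good} for $G$ if it is $0$, or a prime which divides no coefficient of the highest root of any simple factor.

\subsubsection{Parabolics}

All parabolic subgroups contain $B$. A parabolic $P$ has a unipotent radical $U(P)$ and a Levi subgroup $M\supset T$, with simple roots indexed by $\CI_M\subset\CI$ and Weyl group $W_M$. Put
\[
\La_{G,P}=\La_G\Big/\sum_{i\in\CI_M}\BZ\al_i ,
\]
and let $\La_{G,P}^{pos}$ be the submonoid generated by the images of the simple coroots. The \emph{slope map} $\phi_P\colon\La_{G,P}\to\La_G^\BQ$ sends $\la$ to its unique rational lift on which all $\alpha_i$ with $i\in\CI_M$ vanish. One calls $\la$ \emph{dominant $P$-regular} if all other simple roots are positive on $\phi_P(\la)$.

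\subsection{Slope and semistability}

\subsubsection{Degree and slope}

The connected components $\Bun_{P,\la}$ of the stack of $P$-bundles on $X$ are indexed by $\la\in\La_{G,P}$. A bundle $F_P$ in $\Bun_{P,\la}$ has \emph{degree} $\la$ and \emph{slope} $\phi_P(\la)$. Degrees are compatible with extension of structure group to a larger parabolic, and the line bundle associated with a character $\chi$ of $P$ has degree $\langle\la,\chi\rangle$. We write $V_{F_P}$ for the vector bundle associated with a representation $V$, and $p_P\colon\Bun_P\to\Bun_G$ for the natural map.

\subsubsection{Semistability}

Following \cite[Sec.~2.2.3]{Sch}, a $G$-bundle of slope $\nu$ is \emph{semistable} if each of its $B$-reductions has degree $\leq\nu$. By Lemma~\ref{slope}(b) below, it is equivalent to ask that each parabolic reduction have slope $\leq\nu$. Let $\Bun_{P,\la}^{ss}\subset\Bun_{P,\la}$ be the locus where the Levi bundle $F_M=F_P/U(P)$ is semistable.

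Since $P/B=M/(B\cap M)$, the $B$-reductions of $F_P$ are the same as the Borel reductions of $F_M$. Their degrees $d$ lift $\la$, so $\phi_P(\la)-d$ is a combination of the $\al_i$ with $i\in\CI_M$. Therefore
\begin{equation}\label{ss}
F_P\in\Bun_{P,\la}^{ss}\iff\text{every $B$-reduction of $F_P$ has degree}\leq\phi_P(\la).
\end{equation}
A reduction of a $G$-bundle is \emph{canonical} if it lies in $\Bun_{P,\la}^{ss}$ for some $P$ and some dominant $P$-regular $\la$.

\subsection{Statement of the theorem}

An \emph{almost-isomorphism} is a finite schematic morphism each of whose geometric fibers has exactly one point.

\begin{theorem}\label{main}
Let $(P,\la)$ range over the pairs formed by a parabolic $P$ and a dominant $P$-regular element $\la\in\La_{G,P}$.
\begin{itemize}
\item[(a)] The locus $\Bun_{P,\la}^{ss}$ is open in $\Bun_{P,\la}$. There is exactly one reduced locally closed substack $\Bun_G^{P,\la}\subset\Bun_G$ onto which $p_P$ maps it by an almost-isomorphism. This substack, called a stratum, is quasicompact.

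\item[(b)] The map $\Bun_{P,\la}^{ss}\to\Bun_G^{P,\la}$ is an isomorphism if $P=B$, or if the characteristic of $k$ is $0$ or, more generally, good for $G$.

\item[(c)] Each $k$-point of $\Bun_G$ belongs to exactly one stratum.

\item[(d)] Let $P'$ be any parabolic and $\la'\in\La_{G,P'}$ any degree. If $p_{P'}(\Bun_{P',\la'})$ meets $\Bun_G^{P,\la}$, then $\phi_{P'}(\la')\leq\phi_P(\la)$.

\item[(e)] Each point of $\Bun_G$ has an open neighborhood which meets only finitely many strata.

\item[(f)] If $\Bun_G^{P,\la}$ is nonempty, which is always the case for $g\geq1$, then on $k$-points
\[
\overline{\Bun_G^{P,\la}}\ =\bigcup_{\te\in\La_{G,P}^{pos}}p_P\bigl(\Bun_{P,\la+\te}\bigr).
\]

\item[(g)] If the closure of $\Bun_G^{P,\la}$ meets a stratum $\Bun_G^{P,\la'}$ with the same parabolic, then it contains it. There are, however, strata whose closure is not a union of strata.
\end{itemize}
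\end{theorem}

\subsection{Remarks and complements}

\subsubsection{Empty strata}

Nonemptiness is left implicit in the statement of (f) in \cite{Sch}, and the formula is false without it. Indeed, its right side is never empty, whereas $\BP^1$ carries no semistable vector bundle of rank $2$ and degree $1$.

\subsubsection{The characteristic}

Part (b) is proved in \cite{Sch} for $P=B$ and in characteristic $0$. Some restriction is necessary, by Heinloth's counterexample for $G_2$ in characteristic $2$ \cite{He1}.

\section{Preparations}\label{sec-prep}

\subsection{Background}\label{facts}

\subsubsection{Standard facts}

Besides the basic structure theory of reductive groups and the description of degrees recalled above, we use the following facts. In each of them $P$ may be equal to $B$ or to $G$.

\begin{itemize}
\item[(F1)] The stack $\Bun_P$ is algebraic and smooth, and its dimension at $F_P$ is minus the Euler characteristic of the adjoint bundle. By Riemann-Roch,
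\[
\dim\Bun_{P,\la}=(g-1)\dim P-\langle\phi_P(\la),2\rho\rangle .
\]
The components of $\Bun_B$ are quasicompact, since this holds for the Picard stack and $B$ is an iterated extension of $T$ by additive groups.

\item[(F2)] The map $p_P\colon\Bun_{P,\la}\to\Bun_G$ is schematic, separated and of finite type. Indeed, reductions of a family $F$ are sections of $F/P$, and those of degree $\la$ form an open subscheme of a Hilbert scheme with fixed Hilbert polynomial. The tangent space at $F_P$ to the fiber of $p_P$ is $H^0(X,(\Fg/\Fp)_{F_P})$, where $\Fg$ and $\Fp$ are the Lie algebras of $G$ and $P$.

\item[(F3)] Every $P$-bundle on $X$ has a section over the function field $K=k(X)$. For the Levi bundle this follows from Tsen's theorem and the theorem of Steinberg and Borel-Springer that a connected reductive group over a field of dimension $\leq1$ has no nontrivial torsors \cite[1.9]{St}, \cite[8.6]{BS}. The section lifts because $U(P)$ is split unipotent.

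\item[(F4)] Each dominant weight is the highest weight of an irreducible representation. If $\chi$ is a character of $P$ with $\langle\al_i,\chi\rangle>0$ for all $i\notin\CI_M$, then $G/P$ has an equivariant closed immersion into the space of lines $\BP(V)$ of a representation $V$, under which the base point goes to a line whose weight is a positive multiple of $\chi$ \cite[Part~II]{Ja}.
\end{itemize}

\subsubsection{Frames}

We call a section of a bundle over $K$ a \emph{frame}. Let $e$ be a frame of a $G$-bundle $F$. As $F/P$ is proper over the smooth curve $X$, there is exactly one $P$-reduction of $F$ containing $e$, and by (F3) every $P$-reduction arises in this way. We write $d(e)\in\La_G$ for the degree of the $B$-reduction containing $e$.

\subsection{Lemmas about coweights}

Fix a $W$-invariant scalar product $(\,,)$ on $\La_G^\BQ$. Then $(\al_i,y)$ is a positive multiple of $\langle y,\alpha_i\rangle$. Hence, for dominant $y$, the inequality $x\leq x'$ implies $(x,y)\leq(x',y)$. Recall also that a dominant $y$ satisfies $wy\leq y$ for all $w\in W$, and that its stabilizer is generated by the simple reflections which fix it.

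The average
\[
\pi_P=\frac1{|W_M|}\sum_{w\in W_M}w
\]
is the orthogonal projection whose kernel is spanned by the $\al_i$ with $i\in\CI_M$. Thus $\phi_P(\la)=\pi_P(d)$ for every lift $d\in\La_G$ of $\la$.

\begin{lemma}\label{slope}\leavevmode
\begin{itemize}
\item[(a)] If $y$ is dominant, then $\pi_P(y)\leq y$.
\item[(b)] The map $\pi_P$ preserves the order $\leq$.
\item[(c)] Let $\la,\la'\in\La_{G,P}$ have the same image in $\La_{G,G}$. Then $\phi_P(\la)\leq\phi_P(\la')$ if and only if $\la'-\la\in\La_{G,P}^{pos}$, and the two slopes are equal only if $\la=\la'$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), average the inequalities $wy\leq y$. If $i\notin\CI_M$ and $w\in W_M$, then the coroot $w\al_i$ contains $\al_i$ with coefficient $1$, so it is positive. Averaging gives $\pi_P(\al_i)\geq0$, and (b) follows. In (c) we have $\la'-\la=\sum_{i\notin\CI_M}n_i\al_i$ with $n_i\in\BZ$, and $n_i$ is also the coefficient of $\al_i$ in $\phi_P(\la')-\phi_P(\la)$. Together with (b) this gives the claim.
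\end{proof}

For $x\in\La_G^\BQ$ let $x^+$ be the point of the real dominant cone nearest to $x$. The next lemma is classical, see \cite{Dr}.

\begin{lemma}\label{retract}
Define $P$ by $\CI_M=\{i\mid\langle x^+,\alpha_i\rangle=0\}$. Then $x\leq x^+=\pi_P(x)$.
\end{lemma}

\begin{proof}
Since $x^+$ is the nearest point of a convex cone, $(x^+-x,y)\geq0$ for all dominant $y$, with equality for $y=x^+$. The inequality says that $x^+-x=\sum c_i\al_i$ with all $c_i\geq0$. The equality then says that $c_i=0$ for $i\notin\CI_M$. Hence $\pi_P(x)=\pi_P(x^+)=x^+$.
\end{proof}

\subsection{A finiteness lemma}

\begin{lemma}\label{finite}
Let $F$ be a family of $G$-bundles parametrized by a connected $k$-scheme of finite type. As $d$ runs through the degrees of the $B$-reductions of its geometric fibers, $d^+$ takes only finitely many values.
\end{lemma}

\begin{proof}
Let $V$ be irreducible of highest weight $\chi$. A $B$-reduction of degree $d$ gives a line subbundle of degree $\langle d,\chi\rangle$ in a fiber of $V_F$. Such degrees are bounded above, because a fixed twist of the dual of $V_F$ is globally generated on all fibers. Apply this to multiples of the fundamental weights. Since $\pi_G(d)$ is constant, we obtain $c\in\La_G^\BQ$ with $d\leq c$ for all $d$. By Lemma~\ref{retract},
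\[
|d^+|^2=(d,d^+)\leq(c,d^+)\leq|c|\,|d^+| .
\]
So the points $d^+$ are bounded. By the same lemma they lie in the lattice $|W|^{-1}\La_G$.
\end{proof}

\section{Comparing two reductions}\label{sec-comp}

\subsection{Two Borel reductions}

For each $w\in W$ fix a representative $\dot w\in G(k)$.

\begin{lemma}\label{key}
Every frame $e$ of a $G$-bundle $F$ satisfies $d(e\dot w)\leq w^{-1}d(e)$.
\end{lemma}

\begin{proof}
Let $F_B$ and $F'_B$ be the $B$-reductions containing $e$ and $e\dot w$. Given a dominant weight $\chi$, let $V$ be the irreducible representation with a highest weight vector $v$ of weight $\chi$. The sum $V'$ of the weight spaces of weight $\geq w\chi$ is stable under $B$. Its projection to the weight line $k\dot wv$ is $B$-equivariant if $B$ acts on this line through $w\chi$.

The line subbundle $L=(kv)_{F'_B}$ of $V_F$ is generically spanned by $[e\dot w,v]=[e,\dot wv]$. It therefore lies in the subbundle $V'_{F_B}$ generically, hence everywhere, and its projection to the line bundle $(k\dot wv)_{F_B}$ is nonzero. Comparing degrees gives $\langle d(e\dot w),\chi\rangle\leq\langle d(e),w\chi\rangle$ for every dominant $\chi$, as required.
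\end{proof}

\subsection{The comparison theorem}

We can now prove \cite[Thm.~4.5.1]{Sch}.

\begin{theorem}\label{comparison}
Let $F_P$ be a canonical reduction of a $G$-bundle, of slope $\nu$, and let $F_{P'}$ be any parabolic reduction of the same bundle, of slope $\nu'$. Then $\nu'\leq\nu$. If $\nu'=\nu$, then $P'\subset P$ and $F_{P'}\subset F_P$. In particular a $G$-bundle has at most one canonical reduction.
\end{theorem}

\begin{proof}
By the Bruhat decomposition, $G(K)$ is the union of the sets $P(K)\dot wB(K)$, where $w$ is the shortest element of its coset $W_Mw$. So we can choose frames $e$ of $F_P$ and $e'$ of $F_{P'}$ with $e'=e\dot w$ for such a $w$. Since $w$ is shortest, $w^{-1}\al_i$ is positive for all $i\in\CI_M$. By \eqref{ss}, $\nu-d(e)$ is a nonnegative combination of these $\al_i$. Using Lemma~\ref{key} on the left and the dominance of $\nu$ on the right, we get
\begin{equation}\label{chain}
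d(e')\ \leq\ w^{-1}d(e)\ \leq\ w^{-1}\nu\ \leq\ \nu .
\end{equation}
Lemma~\ref{slope} now gives $\nu'=\pi_{P'}(d(e'))\leq\pi_{P'}(\nu)\leq\nu$.

Suppose that $\nu'=\nu$. Then the simple roots of the Levi of $P'$ vanish on $\nu$, so $P'\subset P$. Moreover $\nu$ is an orthogonal projection of $d(e')$, so \eqref{chain} gives
\[
(\nu,\nu)=(d(e'),\nu)\leq(w^{-1}\nu,\nu).
\]
As $|w^{-1}\nu|=|\nu|$, it follows that $w$ lies in the stabilizer $W_M$ of $\nu$. Thus $e'$ is a frame of both reductions, and $F_{P'}\subset F_P$.
\end{proof}

\section{The case of good characteristic and the case $P=B$}\label{sec-van}

In this section we assume that $P=B$ or that the characteristic is good for $G$. Let $U^-$ be the unipotent radical of the parabolic opposite to $P$, and $\Fu^-$ its Lie algebra.

\subsection{Exponentials}

\begin{lemma}\label{exp}
There is an $M$-equivariant morphism of varieties $\varepsilon\colon\Fu^-\to U^-$ which takes the value $1$ only at $0$.
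\end{lemma}

\begin{proof}
In characteristic $0$ take the exponential. For $P=B$ take the product, in any order, of the parametrizations of the negative root groups.

In good positive characteristic we may replace $G$ by the simply connected cover of its derived group, since this does not change $U^-$ and the center acts trivially. For such a group, Springer's theorem (\cite{Sp}, see also \cite[Thm.~1.1]{Co}) provides a $G$-equivariant isomorphism $\varepsilon$ from the nilpotent variety to the unipotent variety. The element $\varepsilon(0)$ is central and unipotent, hence equal to $1$. Choose a cocharacter $\gamma$ of $T$ such that $U^-$ is the set of $h\in G$ with $\lim_{a\to0}\gamma(a)h\gamma(a)^{-1}=1$. Then $\gamma$ contracts $\Fu^-$ to $0$, so $\varepsilon(\Fu^-)\subset U^-$.
\end{proof}

\subsection{The vanishing theorem}

\begin{proposition}\label{vanishing}
If $F_P$ is a canonical reduction, then $H^0(X,(\Fg/\Fp)_{F_P})=0$.
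\end{proposition}

\begin{proof}
Filter $\Fg/\Fp$ by the values of its weights on the slope of $F_P$. This filtration is $P$-stable, $U(P)$ acts trivially on its subquotients, and their direct sum is the $M$-module $\Fu^-$. So it suffices to show that every section $\xi$ of $(\Fu^-)_{F_M}$ is zero.

The bundle $F'_P=F_M\times^MP$ has the same Levi bundle as $F_P$, and is therefore a canonical reduction of $F'=F_M\times^MG$. Now $\varepsilon(\xi)$ is a section of the twist of $U^-$ by $F_M$, with $M$ acting by conjugation, and hence an automorphism of $F'$. By uniqueness of the canonical reduction it preserves $F'_P$, that is, it takes values in the twist of $P$. Since $U^-\cap P=1$, we get $\varepsilon(\xi)=1$ and $\xi=0$.
\end{proof}

\section{Construction of the strata and end of the proof}\label{sec-strata}

\subsection{Existence of the canonical reduction}

\begin{proposition}\label{existence}
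Every $G$-bundle $F$ has a canonical reduction. Its slope is $d^+$, where $d$ is the degree of some $B$-reduction of $F$.
\end{proposition}

\begin{proof}
By (F3) and Lemma~\ref{finite} there is a $B$-reduction whose degree $d$ maximizes $|d^+|$. Put $\nu=d^+$, and extend this reduction to the parabolic $P$ of Lemma~\ref{retract}. The resulting reduction $F_P$ has slope $\pi_P(d)=\nu$, so its degree is dominant $P$-regular.

Let $d_1$ be the degree of any $B$-reduction of $F_P$. Then $\pi_P(d_1)=\nu$ and $d_1\leq d_1^+$, so
\[
(\nu,\nu)=(d_1,\nu)\leq(d_1^+,\nu).
\]
Since $|d_1^+|\leq|\nu|$, this forces $d_1^+=\nu$. Hence $d_1\leq\nu$, and $F_P$ is canonical by~\eqref{ss}.
\end{proof}

\subsubsection{The strata as sets}\label{sets}

We call the slope $\nu(F)$ of the canonical reduction the \emph{type} of $F$. By Theorem~\ref{comparison} it is the largest slope of any parabolic reduction of $F$. All of the above applies over algebraically closed extensions of $k$, and by (F2) the existence of a reduction of a given degree is unaffected by such an extension. So the type is a function on the topological space $|\Bun_G|$.

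For $\la$ dominant $P$-regular, let $\CS_{P,\la}\subset|\Bun_G|$ be the image of $\Bun_{P,\la}^{ss}$. By existence and uniqueness of the canonical reduction, these sets partition $|\Bun_G|$. The type determines $P$, and within one component of $\Bun_G$ it determines $\la$ by Lemma~\ref{slope}(c). Hence Proposition~\ref{existence} and Lemma~\ref{finite}, applied to smooth charts of $\Bun_G$, show that the partition is locally finite.

\subsection{Reductions in families}

\begin{lemma}\label{special}
Let $R\supset k$ be a discrete valuation ring and $F$ a $G$-bundle on $X_R$, with a $P$-reduction of degree $\la$ on the generic fiber. Then the special fiber has a $P$-reduction of degree $\la+\te$, where $\te\in\La_{G,P}^{pos}$, and where $\te\neq0$ unless the given reduction extends to $X_R$.
\end{lemma}

\begin{proof}
The scheme $X_R$ is regular of dimension $2$, and $F/P$ is proper over it. So the given section of $F/P$ extends to the complement $\Omega$ of finitely many closed points of the special fiber $X_0$. Its restriction to $\Omega\cap X_0$ extends in turn to a reduction $F_{P,0}$ on $X_0$. The degree of a $G$-bundle is constant in the family, so $F_{P,0}$ has degree $\la+\te$ with $\te=\sum_{i\notin\CI_M}n_i\al_i$ and $n_i\in\BZ$.

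Take an embedding $G/P\subset\BP(V)$ as in (F4), and let $\chi$ be the weight of the base line. The section over $\Omega$ defines a line subbundle of $V_F|_\Omega$. By regularity, it extends to a line bundle $L$ on $X_R$ with a map $f\colon L\to V_F$. The restriction $L|_{X_0}$ has degree $\langle\la,\chi\rangle$, and $f$ maps it nontrivially into the line subbundle defined by $F_{P,0}$, which has degree $\langle\la+\te,\chi\rangle$. Thus $\langle\te,\chi\rangle$ is the degree of the divisor of zeros of $f|_{X_0}$. In particular it is nonnegative, and varying $\chi$ shows that all $n_i\geq0$.

If $\te=0$, then $f$ vanishes nowhere and defines a section of $\BP(V_F)$ over $X_R$. This section lies in the closed subscheme $F/P$, because it does so over $\Omega$.
\end{proof}

\begin{lemma}\label{general}
Let $F$ be a $G$-bundle with a $B$-reduction $F_B$ of degree $d$, and let $i\in\CI$. There is a family $(F^s)_{s\in\BA^1}$ with $F^0=F$ such that $F^s$ has a $B$-reduction of degree $d-\al_i$ for all $s\neq0$.
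\end{lemma}

\begin{proof}
Choose an open subset $Y\subset X$, a section $e$ of $F_B$ over $Y$, and a function $t$ on $Y$ whose divisor is a single reduced point $x$. Let $\iota\colon\SL_2\to G$ be the homomorphism attached to $\alpha_i$. Define the family by gluing the constant family $F$ on $(X\smallsetminus x)\times\BA^1$ to the trivial bundle on $Y\times\BA^1$, identifying the unit section of the latter with $e\cdot\iota\left(\begin{smallmatrix}1&0\\ s/t&1\end{smallmatrix}\right)$. Clearly $F^0=F$. For $s\neq0$ we have
\[
\begin{pmatrix}1&0\\ s/t&1\end{pmatrix}
=\begin{pmatrix}t/s&1\\ 0&s/t\end{pmatrix}
\begin{pmatrix}0&-1\\ 1&t/s\end{pmatrix}.
\]
The second factor is regular on $Y$. So if $b$ denotes the first factor, $e\cdot\iota(b)$ is a section of $F^s$ over all of $Y$. Away from $x$ it lies in $F_B$, and it therefore extends $F_B|_{X\smallsetminus x}$ to a $B$-reduction of $F^s$. The image of $\iota(b)$ in $T$ is $\al_i(t/s)$. Hence the line bundle associated with a character $\chi$ has been twisted by $\CO(-\langle\al_i,\chi\rangle x)$, and the new reduction has degree $d-\al_i$.
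\end{proof}

\begin{proposition}\label{closure}
For every parabolic $P$ and every $\la\in\La_{G,P}$ we have, in $|\Bun_G|$,
\[
\overline{p_P(\Bun_{P,\la})}\ =\bigcup_{\te\in\La_{G,P}^{pos}}p_P\bigl(\Bun_{P,\la+\te}\bigr).
\]
\end{proposition}

\begin{proof}
By (F2) the image of $\Bun_{P,\la}$ is constructible in each smooth chart of finite type. So a point of its closure is a specialization of a point of the image. This specialization is realized by a discrete valuation ring whose generic point lifts to $\Bun_{P,\la}$ \cite[7.1.7]{EGA}, and Lemma~\ref{special} gives the inclusion $\subset$.

Every $P$-bundle has a $B$-reduction. Thus Lemma~\ref{general}, applied over algebraically closed extensions of $k$, shows that $p_P(\Bun_{P,\la+\al_i})$ lies in the closure of $p_P(\Bun_{P,\la})$ for all $\la$ and $i$. The inclusion $\supset$ follows by induction.
\end{proof}

For quasicompactness we also need the following classical lemma of Harder \cite{Ha}.

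\begin{lemma}\label{harder}
Every $G$-bundle $F$ has a $B$-reduction whose degree $d$ satisfies $\langle d,\alpha_i\rangle\geq-2g$ for all $i$.
\end{lemma}

\begin{proof}
All $B$-reductions have degree $\leq\nu(F)$, so we can choose one whose degree $d$ maximizes the integer $\langle d,2\rho\rangle$. Extend it to the parabolic $Q$ with the single simple root $\alpha_i$. Then $F_Q/B$ is a ruled surface $\BP(E)$ over $X$. A section of it is both a line subbundle $L\subset E$ and a $B$-reduction of some degree $d'\in d+\BZ\al_i$. Computing the degree of its normal bundle in both ways gives $\langle d',\alpha_i\rangle=2\deg L-\deg E$.

By Riemann-Roch, any line bundle $N$ with $\deg E-2\deg N\in\{2g-1,2g\}$ maps nontrivially to $E$. Taking for $L$ the saturation of its image, we get $\langle d',\alpha_i\rangle\geq-2g$. By maximality $d'=d-n\al_i$ with $n\geq0$, so $\langle d,\alpha_i\rangle\geq-2g$ as well.
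\end{proof}

\subsection{Construction of the strata and proof of (a), (b)}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Put $\nu=\phi_P(\la)$, and let $\CU\subset|\Bun_G|$ be the set of bundles of type $\leq\nu$.

\emph{The set $\CU$ is open.} By Proposition~\ref{closure}, Theorem~\ref{comparison} and Lemma~\ref{slope}(c), for each set $\CS_{P',\la'}$ of the partition we have
\begin{equation}\label{semicont}
\nu(F)\geq\phi_{P'}(\la')\qquad\text{for all }F\in\overline{\CS_{P',\la'}} .
\end{equation}
The complement of $\CU$ is a locally finite union of such sets, and by \eqref{semicont} it contains the closure of each of them. It is therefore closed.

\emph{The preimage of $\CU$ in $\Bun_{P,\la}$ is $\Bun_{P,\la}^{ss}$.} A point of $\Bun_{P,\la}^{ss}$ maps to a bundle of type $\nu$. Conversely, if $F_P\in\Bun_{P,\la}$ maps to $\CU$, then all its $B$-reductions have degree $\leq\nu$ by Theorem~\ref{comparison}, and \eqref{ss} applies. In particular $\Bun_{P,\la}^{ss}$ is open.

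\emph{The map $\Bun_{P,\la}^{ss}\to\CU$ is finite.} Apply Lemma~\ref{special} to an $R$-point of $\CU$ whose generic point is lifted to $\Bun_{P,\la}$. The special fiber has type $\leq\nu$, so $\phi_P(\la+\te)\leq\phi_P(\la)$. By Lemma~\ref{slope}(c) we get $\te=0$, and the lift extends over $R$. By (F2) and the valuative criterion the map is proper. By Theorem~\ref{comparison} its geometric fibers have at most one point, so it is finite.

Its image $\CS_{P,\la}$ is thus closed in $\CU$. Let $\Bun_G^{P,\la}$ be the reduced closed substack of $\CU$ with this set of points. As $\Bun_{P,\la}^{ss}$ is smooth, the map factors through $\Bun_G^{P,\la}$, and is an almost-isomorphism onto it. Uniqueness holds because a reduced locally closed substack is determined by its points.

\emph{The stratum is quasicompact.} For $F\in\CU$ take $d$ as in Lemma~\ref{harder}. Then $y=d+2g\check\rho$ is dominant and $y\leq\nu+2g\check\rho$. Pairing this inequality with $y$ gives $|y|\leq|\nu+2g\check\rho|$, which leaves finitely many possibilities for $d$. By (F1) the images of the corresponding stacks $\Bun_{B,d}$ lie in a noetherian open substack of $\Bun_G$. This substack contains $\CU$, and hence the stratum.
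\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
By (F2) and Proposition~\ref{vanishing}, the fiber of the finite map $\Bun_{P,\la}^{ss}\to\Bun_G^{P,\la}$ over each $k$-point is a single reduced point. By Nakayama's lemma the map is a closed immersion. It is surjective and its target is reduced, so it is an isomorphism.
\end{proof}

\subsection{Proof of (c)--(g)}

\begin{proof}[Proof of Theorem~\ref{main}(c), (d), (e)]
The stratum $\Bun_G^{P,\la}$ has underlying set $\CS_{P,\la}$. So (c) and (e) were shown in Section~\ref{sets}, and (d) is contained in Theorem~\ref{comparison}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(f)]
The stack $\Bun_{P,\la}$ is smooth and connected, so its open substack $\Bun_{P,\la}^{ss}$ is dense if it is nonempty. The formula then follows from Proposition~\ref{closure}.

Now let $g\geq1$. The generic point of a given component of $\Bun_G$ lies in some stratum $\Bun_G^{Q,\check\mu}$. Then $\Bun_{Q,\check\mu}$ dominates that component by a schematic map, and (F1) gives
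\[
(g-1)\dim Q-\langle\phi_Q(\check\mu),2\rho\rangle\ \geq\ (g-1)\dim G .
\]
Hence $\langle\phi_Q(\check\mu),2\rho\rangle\leq0$, which for dominant $Q$-regular $\check\mu$ means that $Q=G$. So every component of $\Bun_G$ contains a semistable bundle. Applying this to $M$ shows that $\Bun_{P,\la}^{ss}$ is nonempty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(g)]
Suppose that the closure of $\Bun_G^{P,\la}$ meets $\Bun_G^{P,\la'}$. Then the two strata lie in the same component of $\Bun_G$, and $\phi_P(\la')\geq\phi_P(\la)$ by \eqref{semicont}. By Lemma~\ref{slope}(c) we have $\la'-\la\in\La_{G,P}^{pos}$, so the closure contains $\Bun_G^{P,\la'}$ by (f). The last assertion is shown by the following example.
\end{proof}

\subsection{A closure which is not a union of strata}

The example is that of \cite[Sec.~6.5]{Sch}. Let $g\geq2$. There is a vector bundle $E$ of rank $2$ and degree $0$ all of whose line subbundles have negative degree. Indeed, by Proposition~\ref{closure} for $\GL_2$, the bundles without this property form the closure of $p_B(\Bun_{B,(0,0)})$. This has dimension at most $3(g-1)$, whereas $\Bun_{\GL_2}$ has dimension $4(g-1)$.

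Now take $G=\GL_3$ and a line bundle $L$ of degree $3$. The bundles $L\oplus\CO\oplus\CO$ and $L\oplus E$ lie in the same stratum, that of type $(3,0,0)$. By (f), the closure of $\Bun_G^{B,(2,1,0)}$ consists of the bundles of degree $3$ which have a full flag of degree $(a,b,c)$ with $a\geq2$ and $c\leq0$. It contains $L\oplus\CO\oplus\CO$. It does not contain $L\oplus E$, since neither $L$ nor $E$ maps nontrivially to a line bundle of degree $\leq0$.

\end{document}
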